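\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\wh}{\widehat}

\title{The maximum density of $r$-graphs with $0$ or $2$ edges\\ on every $r+1$ vertices has order $1/r$}
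\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense can an $r$-graph be if any $r+1$ of its vertices span either $0$ or $2$ edges? Frankl and F\"uredi raised this question in 1984. Double counting gives the upper bound $O(1/r)$, and Jain, Luo, and Mubayi recently proved the lower bound $\Omega(r^{-3})$. We show that the answer is $\Theta(1/r)$. In our construction the link of every $(r-2)$-set is bipartite. It follows that the $r$-augmentation of every $3$-chromatic graph has Tur\'an density $\Theta(1/r)$, which closes a logarithmic gap left by Pikhurko, Yang, and Zhu. We also deduce that the maximum density is $\Theta(k/r)$ when the permitted edge counts are $0,2,\ldots,2k$.
\end{abstract}

\section{Introduction} \label{sec:intro}

In a complete $r$-partite $r$-uniform hypergraph (\emph{$r$-graph} for short), a set of $r+1$ vertices spans two edges if it meets every part, and no edge otherwise. For $r=2$ there are no other examples with these edge counts. For larger $r$ there are many, and Frankl and F\"uredi~\cite{FF} asked how large they can be.

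\begin{problem}[Problem~1 in~\cite{FF}] \label{prob:main}
Determine the largest size of an $r$-graph on $n$ vertices in which each $(r+1)$-set of vertices contains either $0$ or $2$ edges.
\end{problem}

Write $M(n,r)$ for this maximum. By averaging, $M(n,r)/\binom nr$ is nonincreasing in $n$, and we denote its limit by $m(r)$. Counting edges in $(r+1)$-sets shows that $M(n,r)\le \frac{2}{r+1}\binom nr$ for $n>r$, and an argument of de Caen~\cite{dC} gives $m(r)\le 1/r$; see~\cite{GS}.

Frankl and F\"uredi solved the case $r=3$. They also proved $m(r)\ge 2^{1-r}$, using the simplices that contain the origin in a random point set. De Caen's bound is attained for $r=4$, by constructions of Baber and of Gunderson and Semeraro~\cite{GS}. The first polynomial lower bound, $m(r)\ge 1/(32r^3)$, is a recent result of Jain, Luo, and Mubayi~\cite{JLM}.

We solve Problem~\ref{prob:main} up to an absolute constant factor, for all $n>r$. The \emph{link} of an $(r-2)$-set $R$ in an $r$-graph $\mH$ is the graph formed by the pairs $e$ with $R\cup e\in\mH$. We say that $\mH$ \emph{has bipartite links} if all these graphs are bipartite.

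\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ with the following property. For all $n\ge r\ge 2$, there is an $n$-vertex $r$-graph $\mH$ with bipartite links in which every $(r+1)$-set spans $0$ or $2$ edges, and
\[
|\mH|\ge \frac cr\binom nr .
\]
In particular, $c/r\le m(r)\le 1/r$.
\end{theorem}

The proof gives $c=2^{-1012}$; the parameters are chosen to keep the calculations short.

If $(r+1)$-sets with exactly one edge are also permitted, Problem~\ref{prob:main} becomes the Tur\'an problem for $H^r_3$, the $r$-graph with $r+1$ vertices and three edges. Sidorenko~\cite{Sid} showed that its Tur\'an density satisfies $\pi(H_3^r)\ge r^{-2}$, and Yang and Zhu~\cite{YZ} proved $\pi(H_3^r)=r^{-1+o(1)}$. Pikhurko, Yang, and Zhu~\cite{PYZ} then obtained $\pi(H_3^r)\ge(1/e-o(1))/r$ from caps in projective space; they report that Pickhardt independently found the order of magnitude. These results do not bound $m(r)$ from below. The property in Problem~\ref{prob:main} is not preserved by deleting edges: given an edge and any further vertex, that vertex must be able to replace \emph{exactly} one vertex of the edge.

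The statement about links settles the order of magnitude in another problem studied in~\cite{PYZ}. The \emph{$r$-augmentation} $F(r)$ of a graph $F$ is obtained by adding the same $r-2$ new vertices to every edge. As explained there, $\pi(F(r))=0$ if $F$ is bipartite, and $\pi(F(r))$ is bounded away from $0$ if $F$ has chromatic number at least $4$. For a fixed $3$-chromatic graph $F$, Pikhurko, Yang, and Zhu proved $\pi(F(r))\ge r^{-1}(\log r)^{-1-o(1)}$. We remove the logarithmic factor.

\begin{corollary} \label{cor:aug}
For every graph $F$ of chromatic number $3$ and every $r\ge2$,
\[
\frac cr\le \pi(F(r))\le \frac1r .
\]
\end{corollary}

Jain, Luo, and Mubayi also introduced the limiting density $m_{\le 2k}(r)$, which is defined like $m(r)$ but with the permitted edge counts $0,2,\ldots,2k$. For fixed $k\ge2$ they showed that $m_{\le 2k}(r)=\Omega(r^{-1-4/k}(\log r)^{1/k})$. We determine its order in both parameters.

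\begin{corollary} \label{cor:even}
For all $r\ge2$ and $1\le k\le (r+1)/2$,
\[
\frac{ck}{2r}\le m_{\le 2k}(r)\le \frac{2k}{r+1}.
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} has three parts. The first concerns \emph{cells}, which are families of sets having a prescribed, bounded number of vertices in each part of a partition. We show that every cell has a subfamily of constant relative density with the $0$-or-$2$ property, however many parts there are. In the second part we split the vertices into $\Theta(r)$ bins, group the typical sets that meet every bin into cells, and properly color these cells with $O(r)$ colors. The coloring is recursive, and the point is that its losses over all levels have a bounded product. The third part deals with empty bins by giving each edge one vertex that can move freely among them. This last step adapts the upper shadow of a Sidon-type code used in~\cite{JLM}. Our colorings are built from checksums, as in the codes of Graham and Sloane~\cite{GSl}, and the pairing of one checksum that locates a part with another that adds up local colors appears in~\cite{YZ}.

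Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from the coloring result, which is proved in Section~\ref{sec:color}. The corollaries are deduced in Section~\ref{sec:cor}, and Section~\ref{sec:con} discusses what remains open.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Call a family $\mF$ of sets \emph{closed} if, for every set $W$, the number of $u\in W$ with $W\setminus\{u\}\in\mF$ is $0$ or $2$. For an $r$-graph this is the condition in Problem~\ref{prob:main}. Our basic closed families are a variant of the alternating simplices of Fan~\cite{Fan}, with a separate labeling for each consecutive pair of vertices.

\begin{lemma} \label{lem:alt}
Let $U$ be a finite linearly ordered set, let $m\ge1$, and let $\chi_1,\ldots,\chi_{m-1}\colon U\to\F_2$. Let $\mA$ be the family of all sets $\{x_1<\cdots<x_m\}\subseteq U$ such that
\[
\chi_j(x_j)+\chi_j(x_{j+1})=1\qquad\text{for all }1\le j\le m-1 .
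\]
Then $\mA$ is closed. If $m\ge2$, then $\mA$ has bipartite links.
\end{lemma}

\begin{proof}
Let $W=\{y_0<\cdots<y_m\}$, and put $a_j=\chi_j(y_{j-1})+\chi_j(y_j)$ and $b_j=\chi_j(y_j)+\chi_j(y_{j+1})$. Define
\[
e_i=a_1\cdots a_i\,b_{i+1}\cdots b_{m-1}\quad(0\le i\le m-1),\qquad e_{-1}=e_m=0.
\]
For the set $W\setminus\{y_i\}$, the left side of the $j$th condition is $a_j$ if $j<i$, is $a_j+b_j$ if $j=i$, and is $b_j$ if $j>i$. Hence $W\setminus\{y_i\}\in\mA$ if and only if $e_{i-1}+e_i=1$. The set $\{i:e_i=1\}$ is the intersection of an initial and a final segment of $\{0,\ldots,m-1\}$, so it is a possibly empty interval. There are therefore $0$ or $2$ such indices $i$.

Now let $R=\{z_1<\cdots<z_{m-2}\}$. Adding a constant to $\chi_j$ does not change $\mA$, so we may assume that $\chi_j(z_j)+\chi_{j+1}(z_j)=1$ for $1\le j\le m-2$. If $y\notin R$ has exactly $i$ elements of $R$ below it, give it the color $\chi_{i+1}(y)$. Suppose that $y<y'$ are joined in the link of $R$, and that they have $i$ and $i'$ elements of $R$ below them. Summing the conditions with $i+1\le j\le i'+1$ gives
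\[
\chi_{i+1}(y)+\chi_{i'+1}(y')+(i'-i)=i'-i+1
\]
in $\F_2$. Thus $y$ and $y'$ have different colors.
\end{proof}

\begin{definition}
Let $I$ and $O$ be disjoint sets, and let $m\ge1$. The \emph{block} $[I,O,m]$ is the family of $m$-subsets of $I\cup O$ with at most one element in $O$. Its \emph{ground set} is $I\cup O$, and its \emph{count} is $m$. The \emph{product} of families on disjoint ground sets consists of all unions of one member from each family. A \emph{cell} on $V$ is a product of blocks whose ground sets partition $V$.
\end{definition}

Applying Lemma~\ref{lem:alt} to each block of a cell separately could lose a constant factor for every block. To lose only one constant factor in total, we let the labelings on each block depend on the vertices chosen in all other blocks. We do this by taking the parity of a random function on a box; in two dimensions, such parities appear in Giraud's construction~\cite{Gir}.

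\begin{lemma} \label{lem:cell}
Let $J\ge2$, let $\mC$ be a cell whose blocks have counts at most $J$, and give the members of $\mC$ nonnegative weights. Then $\mC$ has a closed subfamily $\mF$ with bipartite links that carries at least a $2^{1-J}$ fraction of the total weight. Moreover, whether a member of $\mC$ belongs to $\mF$ does not depend on its vertices in the blocks of count $1$.
\end{lemma}

\begin{proof}
Let the blocks be $[I_i,O_i,m_i]$, with ground sets $U_i$. Order each $U_i$ so that $O_i$ comes first. Let $\bar U_i$ be obtained from $U_i$ by identifying the elements of $O_i$, and write $\bar x$ for the image of $x$. For $1\le j\le J-1$, let $T_j=\{i:m_i>j\}$, and choose independent, uniformly random functions
\[
g_j\colon \prod_{i\in T_j}\bar U_i\to\F_2 ,
\]
where an empty product is a single point. Suppose that $|X\cap U_i|=m_i$ for all $i$, and list $X\cap U_i$ as $x_{i,1}<\cdots<x_{i,m_i}$. Put
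\[
f_j(X)=\sum_{\varepsilon\in\{0,1\}^{T_j}} g_j\bigl((\bar x_{i,j+\varepsilon_i})_{i\in T_j}\bigr),
\]
and let $\mF$ consist of all such $X$ with $f_1(X)=\cdots=f_{J-1}(X)=1$. Blocks of count $1$ play no role in these conditions.

If $X$ has two elements in some $O_i$, then $\bar x_{i,1}=\bar x_{i,2}$, and the terms of $f_1(X)$ cancel in pairs. Hence $\mF\subseteq\mC$. If $X\in\mC$, then $f_j(X)$ is a sum of values of $g_j$ at distinct points, so $X\in\mF$ with probability exactly $2^{1-J}$. We may therefore fix the functions $g_j$ so that $\mF$ has the required weight.

Fix $i$, and fix the part of $X$ outside $U_i$. For $j\ge m_i$, the value $f_j(X)$ does not depend on $X\cap U_i$. For $j<m_i$, it has the form $\chi_j(x_{i,j})+\chi_j(x_{i,j+1})$ for some function $\chi_j\colon U_i\to\F_2$. Thus the choices of $X\cap U_i$ that give a member of $\mF$ form either the empty family or a family as in Lemma~\ref{lem:alt}.

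If $W\setminus\{u\}\in\mF$ with $u\in U_i$, then every $u'$ with $W\setminus\{u'\}\in\mF$ lies in $U_i$. So Lemma~\ref{lem:alt} shows that $\mF$ is closed. Finally, suppose that $R$ has a nonempty link. If $R$ lacks one vertex in each of two ground sets, then its link is a bipartite graph between them. Otherwise $R$ lacks two vertices in one ground set, and Lemma~\ref{lem:alt} applies again.
\end{proof}

From now on, the vertex set $V$ is a disjoint union of \emph{bins}, each of which is a copy of $\{0,1\}^d$. We fix one \emph{dummy vertex} in each bin. The \emph{completion} $\wh Z$ of a set $Z$ is obtained by adding to $Z$ the dummy vertex of every bin that $Z$ misses. Two sets are \emph{adjacent} if one is obtained from the other by replacing one vertex with a new one. The next proposition is proved in Section~\ref{sec:color}.

\begin{proposition} \label{prop:color}
For every $r\ge2$, there is an integer $K$ with $2r\le K\le 4r$ such that the following holds for all $d\ge1$. If $V$ consists of $K$ bins, then there is a collection of pairwise disjoint cells on $V$, colored with at most $8r$ colors, such that
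\begin{enumerate}[(i)]
\item every block of every cell has count at most $1002$, and its ground set lies in a single bin;
\item two distinct cells that contain adjacent sets have different colors;
\item for at least half of the $(r-1)$-sets $Z\subseteq V$, the completion $\wh Z$ lies in one of the cells.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:color}, with $d$ so large that $N=|V|=K2^d$ is at least $n$. Choose a prime $p$ with $8r<p\le 16r$. Label the bins by distinct elements of $\F_p$, and do the same for the colors.

Give each set $X$ the weight $|\{Z\in\binom V{r-1}:\wh Z=X\}|$. In each cell $\mC$, choose a subfamily $\mF_{\mC}$ by Lemma~\ref{lem:cell} with $J=1002$. Let $\mF$ be the union of these subfamilies, and for $X\in\mF$ let $\phi(X)$ be the color of its cell. Then $\wh Z\in\mF$ for at least $2^{-1002}\binom N{r-1}$ of the $(r-1)$-sets $Z$. We use two further properties.
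\begin{enumerate}[(a)]
\item Each color class of $\mF$ is closed. Indeed, by (ii), the sets $W\setminus\{u\}\in\mF$ of a given color all lie in one cell $\mC$, and $\mF_{\mC}$ is closed.
\item If $X\in\mF$ has exactly one vertex in some bin, then moving this vertex within its bin gives a member of $\mF$ of the same color. Indeed, by (i), that bin is the ground set of a block of count $1$.
\end{enumerate}

The \emph{support} $S(Z)\subseteq\F_p$ of a set $Z$ is the set of bins that it meets. For $s\in\{0,1\}$ and $a,b\in\F_p$, let $\mG$ be the family of $(r-1)$-sets $Z$ such that $\wh Z\in\mF$ and
\begin{equation} \label{eq:core}
|S(Z)|\equiv s \pmod 2,\qquad \sum_{z\in S(Z)}z=a,\qquad \phi(\wh Z)+\sum_{z\in S(Z)}z^2=b .
\end{equation}
Choose $s,a,b$ so that $|\mG|\ge 2^{-1003}p^{-2}\binom N{r-1}$, and define
\[
\mH_0=\bigl\{Z\cup\{w\}: Z\in\mG,\ \text{$w$ lies in a bin that $Z$ misses}\bigr\}.
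\]
We call $Z$ the \emph{core} of the edge $Z\cup\{w\}$. The second condition in \eqref{eq:core} determines the bin of $w$ from the edge, so each edge has only one core. Every core misses at least $K/2$ bins. Hence
\begin{equation} \label{eq:size}
|\mH_0|\ge \frac N2|\mG|\ge \frac{2^{-1004}}{p^2}\,r\binom Nr\ge \frac{2^{-1012}}{r}\binom Nr .
\end{equation}

\begin{claim} \label{cl:closed}
If an $(r+1)$-set $Y$ contains an edge of $\mH_0$, then it contains exactly two. Their cores have the same support, and the completions of their cores lie in the same cell.
\end{claim}

\begin{proof}
If $Z$ is the core of an edge in $Y$, then $S(Y)\setminus S(Z)$ consists of one or two bins. By the first condition in \eqref{eq:core}, this number is the same for all edges in $Y$.

Suppose that it is two. Then each such core has the form $Z=Y\setminus\{w,w'\}$, where $w$ and $w'$ are the only vertices of $Y$ in their respective bins $z$ and $z'$. By (b), we have $\wh Y\in\mF$ and $\phi(\wh Z)=\phi(\wh Y)$. So \eqref{eq:core} determines $z+z'$ and $z^2+z'^2$ from $Y$. Since $p$ is odd, these determine $\{z,z'\}$, and hence $Z$. The edges in $Y$ are exactly $Z\cup\{w\}$ and $Z\cup\{w'\}$.

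Suppose now that it is one. By \eqref{eq:core}, the missing bin $z$ is the same for all edges in $Y$, and $Y$ has one or two vertices in this bin. If it has two, then the core must be obtained by deleting both, and there are again exactly two edges. Otherwise let $w$ be the only vertex of $Y$ in $z$, and put $W=Y\setminus\{w\}$. The edges in $Y$ are the sets $Y\setminus\{u\}$ for which $u\in W$, $S(W\setminus\{u\})=S(W)$, and $W\setminus\{u\}\in\mG$. Since every member of $\mF$ meets every bin, these are exactly the $u\in\wh W$ for which $\wh W\setminus\{u\}$ lies in $\mF$ and has color $b-\sum_{y\in S(W)}y^2$. By (a) there are two such vertices, and by (ii) the two sets $\wh W\setminus\{u\}$ lie in the same cell.
\end{proof}

Next let $R$ be an $(r-2)$-set, and let $\Gamma$ be a component of its link in $\mH_0$ with at least one edge. Two edges of $\Gamma$ that share a vertex give edges of $\mH_0$ in a common $(r+1)$-set. By Claim~\ref{cl:closed}, the cores of all the edges $R\cup e$ with $e\in\Gamma$ have the same support $S$, and their completions lie in one cell $\mC$. Each $R\cup e$ has exactly one vertex in the bins outside $S$. If $R$ has no such vertex, then every $e\in\Gamma$ has exactly one end in those bins, and $\Gamma$ is bipartite. If $R$ has such a vertex, let $R'$ be obtained from $R$ by removing it and adding the dummy vertices of all bins outside $S$. Then $\Gamma$ is a subgraph of the link of $R'$ in $\mF_{\mC}$, and so it is bipartite.

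Thus $\mH_0$ is closed and has bipartite links. Both properties pass to induced subgraphs. By \eqref{eq:size} and averaging, some $n$ vertices of $\mH_0$ span at least $2^{-1012}\binom nr/r$ edges.
\end{proof}

\section{Proof of Proposition~\ref{prop:color}} \label{sec:color}

A \emph{configuration} on a collection of bins is a set of their vertices that meets each of them. Two configurations are \emph{neighbors} if one is obtained from the other by adding a single vertex. Throughout this section $t=1000$.

We fix a probability $\theta\le 2^{-d-1}$. A \emph{random configuration} is the completion of a set that contains each vertex independently with probability $\theta$. Its restrictions to different bins are independent.

We begin with a single bin $\{0,1\}^d$. A \emph{node} is a binary word $u$ of length $|u|\le d$, and $V_u$ is the set of vertices that begin with $u$. Suppose that $|u|<d$ and $m\ge3$. Sorting the members $X$ of the block $[V_u,O,m]$ by the value $j=|X\cap V_{u1}|$ partitions this block into the following products of blocks:
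\[
\begin{array}{lll}
\text{(A)} & [V_{u0},\,O\cup V_{u1},\,m] & \text{if } j=0,\text{ or } j=1\text{ and }X\cap O=\emptyset;\\[2pt]
\text{(B)} & [V_{u0},\emptyset,m-2]\times[V_{u1},\emptyset,1]\times[\emptyset,O,1] & \text{if } j=1\text{ and }X\cap O\ne\emptyset;\\[2pt]
\text{(C)} & [V_{u0},O,m-j]\times[V_{u1},\emptyset,j] & \text{if } 2\le j\le m-2;\\[2pt]
\text{(D)} & [V_{u1},\,O\cup V_{u0},\,m] & \text{if } j\ge m-1.
\end{array}
\]
In each product, the ground sets partition $V_u\cup O$ and no count exceeds $m$.

Given a configuration $X$ on the bin, we run the following process, starting from the single block $[\{0,1\}^d,\emptyset,|X|]$. If all current counts are at most $t$, a step does nothing. Otherwise it selects a block $[V_u,O,m]$ of largest count, breaking ties by a fixed order of the nodes, and replaces it by the blocks of the product above that contains $X\cap(V_u\cup O)$. We say that this step \emph{splits} $u$. Note that
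\begin{equation} \label{eq:count}
m-1\le |X\cap V_u|\le m,
\end{equation}
so $|u|<d$ and the step is possible. No node is split twice, and the largest count never increases.

The \emph{$k$-class} of $X$ is the product of the blocks present after $k$ steps. It is a cell on the bin, and all its members undergo the same first $k$ steps. Hence the $k$-classes partition the configurations on the bin, and the partition becomes finer as $k$ grows. We call $X$, and its $k$-class, \emph{$k$-settled} if all counts after $k$ steps are at most $t$, and \emph{$k$-usable} if they are at most $t+2$.

\begin{lemma} \label{lem:bin}
For every $k\ge0$, the following hold on a single bin.
\begin{enumerate}[(i)]
\item Every neighbor of a $k$-settled configuration is $k$-usable.
\item There are at most $2^{30k+10}$ $k$-usable $k$-classes.
\item A random configuration fails to be $k$-settled with probability at most $2^{-998k}$.
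\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X$ be $k$-settled. When a node is split, each child $v$ with $|X\cap V_v|\ge2$ receives a block $[V_v,O,m]$ with $m\ge|X\cap V_v|$. By induction on $|u|$, every node $u$ with $|X\cap V_u|\ge t+1$ is therefore split during the first $k$ steps. So there are at most $k$ such nodes. If a neighbor $X'$ is not $k$-usable, then each of its first $k+1$ steps selects a block of count at least $t+3$. By \eqref{eq:count}, there are $k+1$ nodes $u$ with $|X'\cap V_u|\ge t+2$. All of them have $|X\cap V_u|\ge t+1$, a contradiction.

(ii) The blocks that occur during the first $k$ steps form an ordered tree with at most $3k+1$ vertices. Traverse it in preorder, recording the letter A, B, C, or D for each block that was replaced, and the count for each final block. The letters determine the tree and all ground sets, so this word determines the class. After padding with blanks, there are at most $(t+7)^{3k+1}\le 2^{30k+10}$ words.

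(iii) If $X$ is not $k$-settled, then the first $k+1$ nodes that are split form a subtree of the binary tree containing the root. There are at most $4^{k+1}$ such subtrees. By \eqref{eq:count}, each leaf $u$ of the subtree has $|X\cap V_u|\ge t$, an event of probability at most $(\theta|V_u|)^t\le 2^{-t(|u|+1)}$. These events concern the randomly chosen vertices in disjoint sets, so they are independent. The sum of $|u|+1$ over the leaves is at least $k+1$. The required probability is thus at most $(4\cdot 2^{-t})^{k+1}\le 2^{-998k}$.
\end{proof}

Most bins can be described by their $0$-classes, but a few need much finer classes. We will use a fine description only near a bin that needs one. The next definition records what is carried from one scale to the next.

\begin{definition}
A \emph{$(K,m,k)$-scheme} consists of the following data on $K$ bins.
\begin{enumerate}[(S1)]
\item A collection of pairwise disjoint cells. Each is a product, over the bins, of a $j$-usable $j$-class, where $j\le k$ may depend on the cell and the bin. A configuration is \emph{good} if it lies in one of the cells, and \emph{bad} otherwise.
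\item A coloring $\phi$ of the good configurations with at most $m$ colors. It is constant on each cell, and adjacent configurations of the same color lie in the same cell.
\item A family of \emph{safe} configurations, membership in which is determined by the $k$-classes in the $K$ bins. Every safe configuration is good, and so are all its neighbors.
\end{enumerate}
The \emph{error} of the scheme is the probability that a random configuration is unsafe.
\end{definition}

The following lemma roughly squares the error, while barely changing the number of colors per bin.

\begin{lemma} \label{lem:step}
Suppose that there is a $(K,m,k)$-scheme with error $\eta$, where $K\le m$. Let $h\ge\max\{k,3\}$, and put
\[
K'=(1-2^{-h})^2\,2^{72h}K,\qquad m'=2^{72h}m .
\]
Then there is a $(K',m',h)$-scheme with error at most $2^{144h}\eta^2+2^{-998h}K'$.
\end{lemma}

\begin{proof}
Let $Q=\F_2^h\times\F_2^h\times\F_2^{34h}$, write its elements as $g=(g_1,g_2,g_3)$, and fix a linear order on it. Put
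\[
P=\{g\in Q: g_1\ne0\text{ and }g_2\ne0\}.
\]
Then $K'=|P||Q|K$ and $m'=|Q|^2m$. Divide the $K'$ bins into \emph{units} of $K$ bins, indexed by $(g,i)\in P\times Q$. Place a copy of the given scheme on each unit, with colors in $\Z_m$. The units with first index $g$ form \emph{row} $g$. When a configuration is given, we apply words such as good, safe, and usable to a unit or bin if they apply to the restriction to that unit or bin.

\medskip\noindent\emph{Cells.}
A configuration on a row is \emph{plain} if all its units are good. Its cell is then the product of the cells in its units. It is \emph{active} if exactly one unit is bad, at most two units are unsafe, and all its bins are $h$-usable. Its cell is then the product of the $h$-classes in its bins. Since $h\ge k$, the $h$-classes determine which units are bad and which are unsafe. So these cells partition the plain and the active configurations on the row.

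A configuration on all $K'$ bins is good if every row is plain or active, and at most one row is active. Its cell is the product of the cells in its rows. This gives (S1).

\medskip\noindent\emph{Safe configurations.}
A configuration $X$ on all $K'$ bins is safe if at most one unit is unsafe and all bins are $h$-settled. This is determined by the $h$-classes. Let $X'$ be equal to $X$ or a neighbor of $X$. Every unit that is safe in $X$ is good in $X'$, so $X'$ has at most one bad unit. It has at most two unsafe units, and all its bins are $h$-usable by Lemma~\ref{lem:bin}(i). Thus $X'$ is good, which gives (S3). There are at most $2^{72h}$ units, so the bound on the error follows from independence and Lemma~\ref{lem:bin}(iii).

\medskip\noindent\emph{Colors.}
Give each bin $z$ a number $\nu(z)\in\Z_m$ so that the bins in a unit have distinct numbers. Using Lemma~\ref{lem:bin}(ii), label the $h$-usable $h$-classes of a bin by distinct residues modulo $2^{30h+10}$. For an active configuration $X$ on a row, let $\beta(X)\in\F_2^{34h}$ be an injective encoding of the following two items:
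\begin{itemize}
\item the sum modulo $2^{30h+10}$ of the labels of the $h$-classes in all bins of the row;
\item one bit that tells whether the bad unit is the first unsafe unit of the row.
\end{itemize}
There is room for this because $30h+11\le34h$. Let $i^*(X)\in Q$ be the second index of the bad unit.

For a configuration $X$ on row $g$, let $X_i$ be its restriction to the unit $(g,i)$. Define $\psi_g(X)\in Q\times Q\times\Z_m$ by
\[
\psi_g(X)=
\begin{cases}
\Bigl(\,|X|\,g,\ \ \sum_{i}|X_i|\,i,\ \ \sum_i\phi(X_i)\Bigr) & \text{if $X$ is plain},\\[8pt]
\Bigl((g_1,0,\beta(X)),\ \ g+i^*(X)+\sum_{i}|X_i|\,i,\ \ \sum_z|X\cap z|\,\nu(z)\Bigr) & \text{if $X$ is active},
\end{cases}
\]
where $i$ ranges over $Q$ and $z$ over the bins of the row. The color of a good configuration on all $K'$ bins is the sum of the values $\psi_g$ over its rows. There are $m'$ colors, and the color is constant on each cell.

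It remains to show that adjacent good configurations of the same color lie in the same cell. They differ in two vertices, and we distinguish two cases. Recall that $Q$ has characteristic $2$.

\medskip\noindent\emph{Case 1: the two vertices lie in different rows $g$ and $g'$.}
The two restrictions to row $g$ are neighbors. Let $(\Delta_1,\Delta_2)$ be the first two coordinates of the difference of their values under $\psi_g$. There are three possibilities, in which $*$ denotes an arbitrary entry.
\begin{itemize}
\item Both are plain. Then $\Delta_1=g\in P$.
\item Both are active. Then $\Delta_1=(0,0,*)\notin P$.
\item One is plain and one is active. Then $\Delta_1$ is $(g_1,0,*)$ or $(0,g_2,*)$, so $\Delta_1\notin P$. The vertex in which they differ lies in the bad unit $(g,i^*)$ of the active one, so $\Delta_2=g+i^*+i^*=g$.
\end{itemize}
The same applies to row $g'$. Since the colors agree, the two rows give the same pair $(\Delta_1,\Delta_2)$. If $\Delta_1\in P$, then $g=\Delta_1=g'$. If $\Delta_1\notin P$, then each of the two rows is active in at least one of the two configurations. A good configuration has at most one active row, so both rows are of the third kind, and $g=\Delta_2=g'$. Hence Case~1 cannot occur.

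\medskip\noindent\emph{Case 2: the two vertices lie in the same row $g$.}
Let $X$ and $X'$ be the restrictions to this row, so that $\psi_g(X)=\psi_g(X')$. Since $g\in P$, an element $(g_1,0,*)$ is different from both $0$ and $g$. So $X$ and $X'$ are both plain or both active.

Suppose that both are plain. The second coordinate shows that the two vertices lie in the same unit $(g,i)$. The third gives $\phi(X_i)=\phi(X'_i)$. By (S2) for the given scheme, $X$ and $X'$ lie in the same cell.

Suppose that both are active and that the two vertices lie in the same unit. The third coordinate shows that they lie in the same bin. Since $\beta(X)=\beta(X')$, the two $h$-classes in this bin have the same label. So $X$ and $X'$ lie in the same cell.

Finally, suppose that both are active and that the two vertices lie in distinct units $(g,i)$ and $(g,j)$. The second coordinate gives $i^*(X)+i^*(X')=i+j\ne0$. Thus the bad units of $X$ and $X'$ are different. The configurations agree outside the two units, so $\{i^*(X),i^*(X')\}=\{i,j\}$. Each of $X_i,X_j,X'_i,X'_j$ is therefore bad or has a bad neighbor, and is unsafe by (S3). It follows that the unsafe units of the row are exactly $(g,i)$ and $(g,j)$, both in $X$ and in $X'$. The bad unit is the first of these in one configuration and the second in the other. This contradicts $\beta(X)=\beta(X')$, and completes the proof of (S2).
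\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:color}]
Put $k_0=2$ and $k_{\ell+1}=\lfloor 3k_\ell/2\rfloor$, so that $k_1=3$ and $\frac43k_\ell\le k_{\ell+1}\le\frac32k_\ell$. Define
\[
m_\ell=\prod_{j=1}^{\ell}2^{72k_j},\qquad K_\ell=m_\ell\prod_{j=1}^{\ell}(1-2^{-k_j})^2 .
\]
We have $\sum_{j=1}^{\ell}k_j\le4k_\ell$ and $\sum_{j\ge1}2^{-k_j}\le1/4$. Hence
\begin{equation} \label{eq:ratio}
\tfrac12 m_\ell\le K_\ell\le m_\ell\le 2^{288k_\ell}.
\end{equation}

We claim that, for every $\ell\ge0$, there is a $(K_\ell,m_\ell,k_\ell)$-scheme with error at most $2^{-600k_\ell}$. For $\ell=0$ there is one bin and one color. Take the cells to be the $0$-classes of count at most $t+2$, and call a configuration safe if it has at most $t$ vertices. Adjacent sets have the same size, so (S2) holds. The error is at most $1/1001!\le2^{-1200}$. For the induction step, apply Lemma~\ref{lem:step} with $h=k_{\ell+1}$. Since $1200k_\ell\ge800h$, the new error is at most
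\[
2^{144h-800h}+2^{288h-998h}\le 2^{-600h}.
\]

Now choose $\ell$ with $K_\ell\le2r<K_{\ell+1}$, and put $q=\lceil2r/K_\ell\rceil$ and $K=qK_\ell$. Then $2r\le K\le4r$. We may take $\theta=(r-1)/(K2^d)$, which is at most $2^{-d-1}$. Divide the $K$ bins into $q$ units indexed by $\Z_q$, each carrying the $\ell$th scheme. Our cells are all products of one cell from each unit. A configuration in such a cell, with restrictions $X_i$ to the units, receives the color
\[
\Bigl(\sum_{i\in\Z_q}|X_i|\,i,\ \sum_{i\in\Z_q}\phi(X_i)\Bigr)\in\Z_q\times\Z_{m_\ell}.
\]
This is constant on cells, and by \eqref{eq:ratio} the number of colors is $qm_\ell\le2K\le8r$. Property (i) follows from (S1). If two adjacent configurations have the same color, then the first coordinate shows that they differ in a single unit. The second coordinate and (S2) then show that they lie in the same cell. This proves (ii).

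For (iii), let $Z$ contain each vertex independently with probability $\theta$. The probability that $\wh Z$ lies in no cell is at most $q2^{-600k_\ell}$. The binomial variable $|Z|$ has the integer mean $r-1$, which is therefore its most likely value. By Markov's inequality, $|Z|<2r$ with probability at least $1/2$, so $|Z|=r-1$ with probability at least $1/(4r)$. Conditioned on this event, $Z$ is a uniformly random $(r-1)$-set. Since $K_{\ell+1}/K_\ell$ is an integer, we have
\[
q\le K_{\ell+1}/K_\ell\le 2^{72k_{\ell+1}}\le2^{108k_\ell}\qquad\text{and}\qquad r\le K_{\ell+1}\le2^{432k_\ell}.
\]
The proportion of $(r-1)$-sets whose completion lies in no cell is thus at most
\[
4rq\,2^{-600k_\ell}\le4\cdot2^{-60k_\ell}\le\tfrac12 . \qedhere
\]
\end{proof}

\section{Proofs for augmentations and even local counts} \label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:aug}]
A copy of $F(r)$ gives a copy of $F$ in the link of an $(r-2)$-set. So the $r$-graphs of Theorem~\ref{thm:main} contain no $F(r)$, and $\pi(F(r))\ge c/r$. The upper bound is known; see~\cite{PYZ}. Indeed, $F(r)$ is contained in a blow-up of $H_3^r$, and blowing up does not change the Tur\'an density~\cite[Theorem~2.2]{Kee}. Hence $\pi(F(r))\le\pi(H_3^r)\le1/r$.
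\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
The upper bound follows by averaging over $(r+1)$-sets. For the lower bound, the case $k=1$ follows from Theorem~\ref{thm:main}, so we may assume that $r\ge3$. Let $n>r$, and let $\rho$ be the density of the $r$-graph $\mH$ in that theorem. Then $c/r\le\rho\le2/(r+1)\le1/2$. Apply $k$ independent, uniformly random vertex permutations to $\mH$, and keep the $r$-sets that lie in an odd number of the resulting copies. Every $(r+1)$-set then spans an even number of edges, and at most $2k$. The expected density is
\[
\frac{1-(1-2\rho)^k}{2}\ge\frac{1-e^{-2ck/r}}{2}\ge\frac{ck}{2r},
\]
where the last step uses $2ck/r\le1$.
\end{proof}

\section{Concluding remarks} \label{sec:con}

Theorem~\ref{thm:main} can be read as a statement about simplicial complexes. A \emph{weak pseudomanifold} of dimension $d$ is a pure $d$-dimensional complex in which every $(d-1)$-face lies in exactly two facets. The complements of the edges of a closed $r$-graph on $n$ vertices are the facets of such a complex, with $d=n-r-1$. So, for all $d\ge1$ and $n\ge d+3$, the maximum number of facets of a $d$-dimensional weak pseudomanifold on at most $n$ vertices is at least $\frac{c}{d+1}\binom nd$. The trivial upper bound is $\frac{2}{d+1}\binom nd$.

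Jain, Luo, and Mubayi~\cite{JLM} asked how the maximum density $m_\Lambda(r)$ depends on the set $\Lambda$ of edge counts permitted on an $(r+1)$-set. Theorem~\ref{thm:main} and averaging give $m_\Lambda(r)=\Theta(1/r)$ for every fixed finite $\Lambda$ that contains $0$ and $2$. Our construction does not apply when $2\notin\Lambda$.

The leading constant in Problem~\ref{prob:main} remains open. We do not know whether $r\,m(r)$ converges, or whether de Caen's bound $m(r)\le 1/r$ is asymptotically tight.

\end{document}
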